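\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
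\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hSp}{\widehat{\mathrm{Sp}}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\trans}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\infl}{infl}

\title{Duality for $N_\infty$ operads\\ via geometric fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, a $G$-$N_\infty$ operad $\cO$ determines a weak factorization system $(\cL,\cR)$ on the subgroup lattice, and a stable category of $\cO$-spectra whose objects have transfers along $\cR$. We prove that $\cO$-spectra are equivalent to genuine $G$-spectra equipped with coherent restriction maps between their geometric fixed points along $\cL$. For $G$ Abelian, this lifts the self-duality of transfer systems to operads and their algebras: $\cO$-spectra are exactly the algebras over the dual operad in genuine $G$-spectra, with geometric fixed points serving as restrictions and inflations serving as norms.
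\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ has many stable homotopy theories, which differ in the transfer maps they support. They are indexed by the $N_\infty$ operads of A.~Blumberg and M.~Hill \cite{BH15}. By \cite{BH15,BP,GW,Rub1,Rub2,BBR}, such an operad $\cO$ is classified up to homotopy by a transfer system $\cR$, a set of inclusions between subgroups of $G$. The associated category of $\cO$-spectra was introduced in \cite{BH19}. We work with its Mackey functor model, which we denote by $\Sp^G_\cR$. The smallest transfer system gives naive $G$-spectra, that is, presheaves of spectra on the orbit category. The largest gives the category $\Sp^G$ of genuine $G$-spectra.

E.~Franchere, K.~Ormsby, A.~Osorno, W.~Qin, and R.~Waugh \cite{FOOQW} showed that $\cR$ is the right class of a weak factorization system $(\cL,\cR)$ on the subgroup lattice $\sub(G)$. When $G$ is Abelian, passing to annihilators turns $\cL$ into a transfer system $\phi(\cR)$ for the character group $\widehat G\cong G$. Every $N_\infty$ operad $\cO$ thus has a dual $\cO^\vee$. The construction is combinatorial, and it says nothing about how the algebras of the two operads are related. Lifting the duality to $N_\infty$ operads is one of the problems posed in the survey \cite{BHOOR}.

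In this paper, we show that the left class describes exactly what is lost in passing from $\cO$-spectra to genuine $G$-spectra. For a $G$-space $Z$ and subgroups $A\le B$, there is a restriction map $Z^B\to Z^A$. Geometric fixed points of genuine $G$-spectra carry no such map, because it does not commute with transfers. It does commute with the transfers in $\cR$ when $A\to B$ lies in $\cL$. We define a category $\Sp^G\langle\cL\rangle$ of genuine $G$-spectra with coherent restriction maps along $\cL$. In Theorem~\ref{thm:main}, we prove that there is a symmetric monoidal equivalence
\[
  \Sp^G_\cR\;\simeq\;\Sp^G\langle\cL\rangle
\]
for every finite group $G$ and every transfer system $\cR$. The theorem is integral and has no finiteness or connectivity hypotheses. Under it, freely adding transfers corresponds to forgetting restriction maps.

When $G$ is Abelian, these restriction maps are the norms of the dual operad. We assemble the categories $\Sp^{G/A}$ into a $\widehat G$-symmetric monoidal $\infty$-category $\hSp$, independent of $\cO$, whose value at the one-point $\widehat G$-set is $\Sp^G$. Its restrictions are geometric fixed point functors and its norms are sums of inflations. In Theorem~\ref{thm:duality}, we prove that
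\[
  \Sp^G_\cR\;\simeq\;\Alg_{\cO^\vee}(\hSp).
\]
In words, an $\cO$-spectrum is a genuine $G$-spectrum with an action of $\cO^\vee$. Moreover, $\cO^\vee$ is the largest $N_\infty$ operad that acts monoidally on the functor $\Sp^G_\cR\to\Sp^G$ (Proposition~\ref{prop:largest}). This characterizes the dual operad in terms of stable homotopy theory.

The closest earlier result that we know is due to D.~Barnes, M.~Hill, and M.~K\k{e}dziorek \cite[Theorem D]{BHK}; see also \cite{BBHK}. For disk-like $\cR$, they identify rational incomplete Mackey functors with products of categories of coefficient systems, which have restrictions but no transfers. For $G=C_p$ and $\cR$ trivial, our restriction map amounts to a lift of the Tate-valued gluing map to homotopy fixed points. It is thus a Frobenius lift of the kind studied in \cite[\S IV.3]{NS18} and \cite{Yuan}. Genuine $G$-spectra are themselves reconstructed from geometric fixed points in \cite{Glasman,AMGR}, and our use of partially lax limits follows \cite{LNP}.

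\subsection*{Organization}
Sections~\ref{sec:transfer} and~\ref{sec:spectra} collect the facts we need about transfer systems and incomplete spectra. Section~\ref{sec:main} proves the main theorem and applies it to connective, dualizable, and invertible objects. Section~\ref{sec:duality} treats Abelian groups and the dual operad. Section~\ref{sec:cyclic} unpacks the theorem for cyclic groups of prime power order, where the coherence data reduce to a finite list of maps and homotopies.

\subsection*{Notation}
\begin{itemize}
\item $G$ --- a finite group, Abelian in Sections~\ref{sec:duality} and~\ref{sec:cyclic}.
\item $\cF_G$ --- the category of finite $G$-sets.
\item $G_u$ --- the stabilizer of a point $u$.
\item $\cR$ and $\cL$ --- a $G$-transfer system and its left class.
\item $\map$ --- the mapping spectrum in a stable $\infty$-category.
\item $\Phi^AX$ --- geometric fixed points, as a genuine $N_G(A)/A$-spectrum.
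\item $X^{\Phi A}$ --- the underlying spectrum of $\Phi^AX$.
\item $\infl$ --- inflation of genuine spectra along a quotient homomorphism.
\end{itemize}

\section{Preliminaries on transfer systems}\label{sec:transfer}

We regard $\sub(G)$ as a category and write $K\to H$ for an inclusion $K\le H$.

\begin{defn}
A \emph{$G$-transfer system} is a set $\cR$ of inclusions that contains the identities and is closed under composition, conjugation, and restriction. The last condition means that $K\cap M\to M$ is in $\cR$ whenever $K\to H$ is in $\cR$ and $M\le H$. Transfer systems form a lattice $\trans(G)$ under containment.

The \emph{left class} $\cL={}^\boxslash\cR$ consists of the inclusions $A\to B$ such that, for all $K\to H$ in $\cR$, the conditions $A\le K$ and $B\le H$ imply $B\le K$.
\end{defn}

\begin{prop}[{\cite[\S4.2]{FOOQW}}]\label{prop:wfs}
Let $\cR$ be a $G$-transfer system with left class $\cL$.
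\begin{enumerate}
\item The class $\cL$ contains the identities and is closed under composition and conjugation. If $A\to B$ is in $\cL$ and $A\le K$, then $K\to K\vee B$ is in $\cL$.
\item Every inclusion $A\le H$ has a unique factorization $A\to M\to H$ with $A\to M$ in $\cL$ and $M\to H$ in $\cR$.
\item We have $\cR=\cL^\boxslash$.
\end{enumerate}
\end{prop}

Here we apply \cite[Theorem 4.13]{FOOQW} to the lattice $\sub(G)$. The class $\cL$ inherits conjugation invariance from $\cR$. Factorizations are unique because any two of them lift against each other.

\begin{defn}
A map $p\colon S\to U$ of finite $G$-sets is \emph{$\cR$-admissible} if $G_s\to G_{p(s)}$ is in $\cR$ for all $s\in S$.
\end{defn}

Admissible maps are closed under composition, pullback, and disjoint union, and they include injections and fold maps. The lifting property has the following translation.

\begin{lemma}\label{lem:lift}
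Let $p\colon S\to U$ be $\cR$-admissible and let $A\to B$ be in $\cL$. If $s\in S^A$ and $p(s)\in U^B$, then $s\in S^B$.
\end{lemma}

\begin{proof}
Lift $A\to B$ against $G_s\to G_{p(s)}$.
\end{proof}

For $G$ Abelian, let $\widehat G=\Hom(G,\mathbb C^\times)$, and let $A^\perp\le\widehat G$ be the annihilator of $A\le G$.

\begin{thm}[{\cite[\S4.3]{FOOQW}}]\label{thm:phi}
For $G$ Abelian, the formula
\[
  \phi(\cR)=\{B^\perp\to A^\perp \mid A\to B\in{}^\boxslash\cR\}
\]
defines an anti-isomorphism of lattices $\phi\colon\trans(G)\to\trans(\widehat G)$.
\end{thm}

An isomorphism $G\cong\widehat G$ turns $\phi$ into a self-duality. We will not need to choose one. If $\cO$ is a $G$-$N_\infty$ operad with transfer system $\cR$, we write $\cO^\vee$ for a $\widehat G$-$N_\infty$ operad with transfer system $\phi(\cR)$.

\section{Incomplete spectra and $N_\infty$ operads}\label{sec:spectra}

\subsection{Spectral Mackey functors}
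Let $\cA$ be a small semiadditive $\infty$-category with a symmetric monoidal structure that distributes over sums. Write $\Mack(\cA)$ for the $\infty$-category of functors $\cA^\op\to\Sp$ that preserve finite products. It is stable and presentably symmetric monoidal, and its limits and colimits are computed pointwise. The functor $\Sigma^\infty_+\colon\cA\to\Mack(\cA)$ sends $V$ to the group completion of $\cA(-,V)$, and $\map(\Sigma^\infty_+U,X)\simeq X(U)$. A sum-preserving symmetric monoidal functor from $\cA$ to a stable presentably symmetric monoidal $\infty$-category extends uniquely to a symmetric monoidal left adjoint on $\Mack(\cA)$. See \cite{Barwick} and \cite[\S4.8]{HA}.

\begin{defn}
Let $\cA_\cR$ be the $(2,1)$-category of finite $G$-sets in which a morphism from $U$ to $V$ is a span $U\leftarrow S\to V$ with $\cR$-admissible left leg. It is symmetric monoidal under the product of $G$-sets. We set
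\[
  \Sp^G_\cR=\Mack(\cA_\cR).
\]
\end{defn}

G.~Marc \cite{Marc} identifies space-valued Mackey functors on $\cA_\cR$ with algebras in $G$-spaces over Rubin's $N_\infty$ operad for $\cR$. Hence $\Sp^G_\cR$ is the stabilization of this category of algebras, which is how $\cO$-spectra are defined in \cite{BH19}. Our proofs use only the Mackey functor description.

For the complete transfer system we recover $\Sp^G$. In this model, restriction, inflation, and geometric fixed points are induced by restriction, inflation, and fixed points of finite $G$-sets; see \cite{GM}, \cite[Appendix A]{CMNN}, and \cite[\S9]{BaHo}. We will use the standard fact that the functors $(-)^{\Phi K}$ jointly detect equivalences in $\Sp^G$.

A containment $\cR\subseteq\cR'$ induces an \emph{extension} functor $\Sp^G_\cR\to\Sp^G_{\cR'}$. We write $X^\gen$ for the extension of $X$ to $\Sp^G$, and abbreviate $(X^\gen)^{\Phi K}$ to $X^{\Phi K}$.

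The $\infty$-category of $G$-spaces is freely generated by $\cF_G$ under sifted colimits. The functor $\cF_G\to\cA_\cR$ therefore gives a symmetric monoidal left adjoint $\Sigma^\infty$ from pointed $G$-spaces to $\Sp^G_\cR$. We often omit $\Sigma^\infty$ and $\Sigma^\infty_+$ from the notation.

\begin{defn}\label{defn:En}
Let $E_{\le n}$ be the universal space for the family of subgroups of order at most $n$. For an integer $n\ge1$, let $E_n$ be the cofiber of $(E_{\le n-1})_+\to(E_{\le n})_+$. If $n$ is not an integer, set $E_n=*$.
\end{defn}

Thus $E_n^K\simeq S^0$ if $|K|=n$, and $E_n^K\simeq *$ otherwise. Every $X\in\Sp^G_\cR$ has a finite filtration with layers $E_n\otimes X$.

\subsection{Sections}
Let $\cC$ be a functor from a small category $I$ to $\infty$-categories, and write $\alpha_!$ for $\cC(\alpha)$. A \emph{section} of $\cC$ is a section of the associated cocartesian fibration. It consists of objects $Y_j\in\cC(j)$ and coherent structure maps $\alpha_!Y_j\to Y_{j'}$ for $\alpha\colon j\to j'$. It is \emph{cocartesian at $\alpha$} if this map is an equivalence. We use three standard facts.
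\begin{itemize}
\item[(S1)] Suppose $\cC$ is a diagram of stable presentably symmetric monoidal $\infty$-categories and symmetric monoidal left adjoints. Then the sections that are cocartesian at a given set of morphisms form another such $\infty$-category, the \emph{partially lax limit}. Its colimits and tensor products are computed pointwise \cite{LNP}.
\item[(S2)] A natural transformation $\cC\to\cC'$ whose components are left adjoints induces a left adjoint between the categories of all sections. Its right adjoint is computed pointwise \cite[\S7.3.2]{HA}.
\item[(S3)] Let $\cC(j)=\Fun(\cF(j)^\op,\Sp)$ for a diagram $\cF$ of small categories, with functoriality given by left Kan extension. Then sections of $\cC$ are the same as functors $\cE\to\Sp$. Here $\cE$ has objects $(j,V)$ with $V\in\cF(j)$, and a morphism $(j,V)\to(j',V')$ consists of $\alpha\colon j\to j'$ and a map $V'\to\alpha_!V$ \cite[Proposition 7.3]{GHN}.
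\end{itemize}

\section{A homotopical approach to the left class}\label{sec:main}

Throughout this section, $G$ is any finite group and $\cR$ is a transfer system with left class $\cL$. We first define genuine spectra with restriction maps along $\cL$, and then compare them with $\Sp^G_\cR$ one isotropy layer at a time.

\subsection{Subquotients}
Restriction maps must be compatible with residual group actions and with taking further geometric fixed points. The following category records these compatibilities. We let $G$ act on $\sub(G)$ by conjugation.

\begin{defn}\label{defn:Sq}
A \emph{subquotient} of $G$ is a pair $(T,A)$ consisting of a transitive $G$-set $T$ and a $G$-map $A\colon T\to\sub(G)$ with $A_t\le G_t$ for all $t$. A morphism $(T,B)\to(T',A)$ in the category $\Sq_\cL$ is a pair $(f,C)$ of $G$-maps $f\colon T'\to T$ and $C\colon T'\to\sub(G)$ such that
\[
  B_{f(x)}\le C_x\le G_{f(x)}\qquad\text{and}\qquad A_x\to C_x\in\cL
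\]
for all $x\in T'$. Its composite with $(f',C')\colon(T',A)\to(T'',A')$ is $(ff',CC')$, where
\[
  (CC')_y=C_{f'(y)}\,C'_y.
\]
\end{defn}

The product is a subgroup because $C'_y\le G_{f'(y)}$ normalizes $C_{f'(y)}$. Since $A_{f'(y)}\le C'_y$, Proposition~\ref{prop:wfs}(1) shows that $C'_y\to(CC')_y$ is in $\cL$. Hence so is $A'_y\to(CC')_y$. Composition is associative because joins are, and the identity of $(T,A)$ is $(\mathrm{id},A)$.

By equivariance, $A_t$ is normal in $G_t$, so $(T,A)$ is a basepoint-free form of the group $G_t/A_t$. For $N$ normal in $H$, we write $(G/H,N)$ for the subquotient with $A_{eH}=N$.

\begin{defn}
A morphism $(f,C)\colon(T,B)\to(T',A)$ is \emph{geometric} if $C=A$. It is an \emph{inflation} if $C=B\circ f$.
\end{defn}

Both classes are closed under composition. The morphisms that belong to both describe restriction to a subgroup.

For $j=(T,A)$, let $\cF(j)$ be the category of finite $G$-sets $V$ over $T$ such that $A_t$ acts trivially on the fiber $V_t$. It is equivalent to $\cF_{G_t/A_t}$, and we write $1$ for its terminal object $T$. Viewing $V$ as the family of its fibers, we let $\alpha=(f,C)$ act by
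\[
  (\alpha_!V)_x=(V_{f(x)})^{C_x}.
\]
This is functorial in $\alpha$, and $\alpha_!$ preserves finite limits and coproducts. Let $\cA(j)$ be the $(2,1)$-category of all spans in $\cF(j)$. We obtain a diagram
\[
  j\longmapsto\Sp(j):=\Mack(\cA(j))\simeq\Sp^{G_t/A_t}
\]
of symmetric monoidal left adjoints. A geometric morphism acts by restriction followed by geometric fixed points. An inflation acts by pullback along the homomorphism $G_x/A_x\to G_{f(x)}/B_{f(x)}$.

\begin{defn}
The $\infty$-category $\Sp^G\langle\cL\rangle$ of \emph{genuine $G$-spectra with $\cL$-restrictions} consists of the sections of $j\mapsto\Sp(j)$ over $\Sq_\cL$ that are cocartesian at all geometric morphisms.
\end{defn}

The subquotient $0=(G/G,e)$ admits a unique geometric morphism to every other. Thus $Y\in\Sp^G\langle\cL\rangle$ has an underlying genuine $G$-spectrum $Y_0$, and $Y_{(G/H,N)}$ is $\Phi^NY_0$ restricted to $H/N$. In particular, the functor $Y\mapsto Y_0$ is conservative.

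The additional structure comes from the inflations. For $A\to B$ in $\cL$, the inflation $(G/B,B)\to(G/A,A)$ gives a \emph{restriction map}
\[
  Y_0^{\Phi B}\longrightarrow Y_0^{\Phi A}.
\]
If $A$ and $B$ are normal in $G$, it underlies a map $\infl\Phi^BY_0\to\Phi^AY_0$ of genuine $G/A$-spectra, which becomes the identity after applying $\Phi^{B/A}$.

\subsection{The comparison functor}

\begin{const}\label{const:Psi}
For a finite $G$-set $U$ and a $G$-map $C\colon T\to\sub(G)$, write $U^C$ for the family $(U^{C_t})_{t\in T}$. For $j=(T,A)$, set $U_j=U^A\in\cF(j)$.

In the cocartesian fibration associated to $j\mapsto\cA(j)$, a morphism $(j,V)\to(j',V')$ consists of $\alpha\colon j\to j'$ and a span from $\alpha_!V$ to $V'$. We define a functor from $\Sq_\cL\times\cA_\cR$ to this $(2,1)$-category. It sends $(j,U)$ to $(j,U_j)$. For $\alpha=(f,C)\colon(T,B)\to(T',A)$, it is given on morphisms by
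\[
  (\alpha,\ U\leftarrow S\to V)\longmapsto(\alpha,\ U^C\leftarrow S^C\to V^A).
\]
Suppose this is followed by $((f',C'),\ V\leftarrow S'\to V')$. Over each point $y$, the composite of the images has apex $S^{CC'}\times_V(S')^{C'}$, while the image of the composite has apex $(S\times_VS')^{CC'}$. These subsets of $S\times_VS'$ are equal by Lemma~\ref{lem:lift}, because $S'\to V$ is admissible and $C'_y\to(CC')_y$ is in $\cL$. The associativity and unit isomorphisms are restrictions of those of $\cA_\cR$, so we have defined a functor. It is compatible with products and disjoint unions through the canonical isomorphisms for fixed point sets.

Each $U$ now gives a section whose structure maps are the inclusions $U^C\subseteq U^A$. These are equalities at geometric morphisms. Applying $\Sigma^\infty_+$ in each fiber gives a sum-preserving symmetric monoidal functor $\cA_\cR\to\Sp^G\langle\cL\rangle$. By (S1), it extends to a symmetric monoidal left adjoint
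\[
  \Psi\colon\Sp^G_\cR\longrightarrow\Sp^G\langle\cL\rangle.
\]
\end{const}

We have $(\Psi X)_0\simeq X^\gen$. For a pointed $G$-space $Z$, the value of $\Psi Z$ at $(T,A)$ is the suspension spectrum of the $G_t/A_t$-space $Z^{A_t}$.

\subsection{Isotropy layers}
We now compute maps out of a finite $G$-set on both sides of $\Psi$. The two answers are indexed by the same set.

\begin{defn}
For $U\in\cF_G$, let $U^\natural$ be the $G$-set of pairs $(u,M)$ with $u\in U$ and $M\to G_u$ in $\cR$. An orbit $O\subseteq U^\natural$ has \emph{level} $n$ if $|M|=n$ for $(u,M)\in O$. The second projection makes $O$ into a subquotient $j_O$, with group $W_O=N_{G_u}(M)/M$. The first projection gives a map $1\to U_{j_O}$. Evaluating at $j_O$ and precomposing with this map defines
\[
  \epsilon_O\colon\map(\Psi U,Y)\longrightarrow Y_{j_O}(1)
\]
for every $Y\in\Sp^G\langle\cL\rangle$.
\end{defn}

The first computation rests on the incomplete tom Dieck splitting of \cite{BH19}. We derive the splitting again in order to keep track of the maps.

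\begin{lemma}\label{lem:layer}
Let $X=E_n\otimes X'$ with $X'\in\Sp^G_\cR$. Then the composite
\[
  X(U)\xrightarrow{\ \Psi\ }\map(\Psi U,\Psi X)\xrightarrow{\ \epsilon\ }\prod_{O\text{ of level }n}(\Psi X)_{j_O}(1)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Let $V$ be a finite $G$-set. The groupoid $\cA_\cR(U,V)$ is the free commutative monoid on the subgroupoid of spans with transitive apex. Transitive admissible $G$-sets over $U$ are classified by the orbits $O\subseteq U^\natural$. The one associated to $(u,M)$ is $G/M$, with automorphism group $W_O$. The Barratt--Priddy--Quillen theorem therefore gives
\[
  (\Sigma^\infty_+V)(U)\simeq\bigoplus_{O}\Sigma^\infty_+(V^M)_{hW_O}.
\]
Let $O'$ be the orbit of $(u',M')$. In the same way, $(\Psi V)_{j_{O'}}(1)$ is a sum of homotopy orbit spectra of the $\Sigma^\infty_+V^K$, indexed by the conjugacy classes of subgroups $K/M'\le W_{O'}$.

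The map $\epsilon_{O'}\circ\Psi$ is induced by the sum-preserving functor that takes $U\leftarrow S\to V$ to the $W_{O'}$-set
\[
  \{s\in S^{M'}\mid s\mapsto u'\}
\]
over $V^{M'}$. Suppose $S$ is transitive of type $O$, where $O$ and $O'$ have the same level. Then every such $s$ has stabilizer exactly $M'$. The displayed set is thus empty if $O\ne O'$, and is free and transitive if $O=O'$. Hence $\epsilon_{O'}\circ\Psi$ is zero on the $O$-summand in the first case. In the second case, it identifies that summand with the summand $K=M'$.

These descriptions are natural in $V\in\cF_G$, and all the functors involved preserve colimits of $G$-spaces. They therefore hold with $V_+$ replaced by any pointed $G$-space $Z$. For $Z=E_n\wedge V_+$, only the summands of level $n$ survive in the source, and only the summands $K=M'$ survive in the target. This proves the lemma for $X'=\Sigma^\infty_+V$. These objects generate $\Sp^G_\cR$ under colimits and desuspensions, and both ends of the composite preserve colimits in $X'$. The general case follows.
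\end{proof}

For the second computation, let $\Sq_\cL(U)$ be the category of pairs $(j,u)$, where $j=(T,A)$ is a subquotient and $u\colon T\to U$ is a $G$-map. A morphism $(j,u)\to(j',u')$ is a morphism $(f,C)\colon j\to j'$ with $u'=uf$. Since $\alpha_!1=1$, every section $Y$ defines a functor $(j,u)\mapsto Y_j(1)$ on this category.

\begin{lemma}\label{lem:limit}
For all $Y\in\Sp^G\langle\cL\rangle$ and $U\in\cF_G$, there is an equivalence
\[
  \map(\Psi U,Y)\simeq\lim_{(j,u)\in\Sq_\cL(U)}Y_j(1).
\]
Its component at $j_O$, equipped with the projection $O\to U$, is $\epsilon_O$.
\end{lemma}

\begin{proof}
The functors $\cF(j)\to\Sp(j)$ extend to left adjoints $\Fun(\cF(j)^\op,\Sp)\to\Sp(j)$, naturally in $j$. Their right adjoints restrict a Mackey functor to $\cF(j)^\op$. In the notation of (S3), the section $\Psi U$ is the image under these left adjoints of the functor on $\cE$ given by
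\[
  (j,V)\longmapsto\Sigma^\infty_+\Hom_{\cF(j)}(V,U_j)=\Sigma^\infty_+\Hom_G(V,U).
\]
Let $\cE(U)$ be the category of elements of $(j,V)\mapsto\Hom_G(V,U)$. By (S2) and (S3),
\[
  \map(\Psi U,Y)\simeq\lim_{(j,V,v)\in\cE(U)}Y_j(V).
\]
The full subcategory of $\cE(U)$ on which $V=1$ is $\Sq_\cL(U)$. It suffices to show that the diagram is right Kan extended from this subcategory.

Fix $(j,V,v)$ with $j=(T,B)$. Pulling back $B$ makes each orbit $S\subseteq V$ into a subquotient $(S,B)$. A morphism from $(j,V,v)$ to an object of $\Sq_\cL(U)$ consists of $(f,C)\colon j\to(T',A)$ and a lift $g\colon T'\to V$ of $f$ such that $C_x$ fixes $g(x)$ for all $x$. This is the same as an orbit $S\subseteq V$ and a morphism $(g,C)\colon(S,B)\to(T',A)$. The relevant comma category thus has one component for each $S$, with initial object $(S,B)$.

The comparison map to the Kan extension is therefore
\[
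  Y_j(V)\simeq\prod_SY_j(S)\longrightarrow\prod_SY_{(S,B)}(1).
\]
The morphism $j\to(S,B)$ is geometric, so $Y_{(S,B)}$ is the restriction of $Y_j$ to the subgroup corresponding to $S$. The map $Y_j(S)\to Y_{(S,B)}(1)$ is then the usual identification of the fixed points for that subgroup, and is an equivalence.
\end{proof}

The next proof is where the factorization axiom enters.

\begin{prop}\label{prop:layer}
Let $Y=\Psi E_n\otimes Y'$ with $Y'\in\Sp^G\langle\cL\rangle$. Then
\[
  \epsilon\colon\map(\Psi U,Y)\longrightarrow\prod_{O\text{ of level }n}Y_{j_O}(1)
\]
is an equivalence.
\end{prop}

\begin{proof}
Write $F(j,u)=Y_j(1)$. Note that $Y_{(T,A)}\simeq0$ if $|A_t|>n$. Let $\cJ\subseteq\Sq_\cL(U)$ be the subcategory consisting of the objects with $|A_t|\ge n$ and the inflations between them.

We first show that $F$ is right Kan extended from $\cJ$. Fix $(j,u)$ with $j=(T,B)$, and consider the $G$-set of pairs $(t,D)$ with $B_t\le D\le G_t$ and $|D|\ge n$. The second projection makes each of its orbits $P$ into a subquotient $j_P$. The first projection gives a geometric morphism $j\to j_P$. A morphism $(f,C)\colon j\to(T',A)$ with $|A_x|\ge n$ factors uniquely as one of the morphisms $j\to j_P$ followed by an inflation. Indeed, the underlying map $T'\to P$ of the inflation must be $x\mapsto(f(x),C_x)$, and this map does define one.

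The comma category from $(j,u)$ to $\cJ$ consequently has one component for each $P$, with initial object $j\to j_P$. The comparison map to the Kan extension is
\[
  Y_j(1)\longrightarrow\prod_PY_{j_P}(1).
\]
Choose $t\in T$, and put $W=G_t/B_t$ and $m=n/|B_t|$. Then $Y_j\simeq E_m\otimes Y'_j$ in $\Sp^W$. The orbits $P$ correspond to the conjugacy classes of subgroups $D/B_t\le W$ of order at least $m$, and $Y_{j_P}\simeq\Phi^{D/B_t}Y_j$. The factors with $|D|>n$ vanish. What remains is the map of Lemma~\ref{lem:layer} for the group $W$, its complete transfer system, and the one-point $W$-set. This map is an equivalence, as required.

By Lemma~\ref{lem:limit}, we now have $\map(\Psi U,Y)\simeq\lim_\cJ F$. Given an object $((T,A),u)$ of $\cJ$, use Proposition~\ref{prop:wfs}(2) to factor
\[
  A_t\xrightarrow{\ \cL\ }M_t\xrightarrow{\ \cR\ }G_{u(t)}.
\]
By uniqueness, $t\mapsto(u(t),M_t)$ is a $G$-map $\mu\colon T\to U^\natural$. Its image is an orbit $O$ of level at least $n$. Consider a morphism of $\cJ$ from this object to $((T',A'),u')$, with underlying map $f\colon T'\to T$. Since $A'_x\to A_{f(x)}$ is in $\cL$, uniqueness also gives $\mu'=\mu f$. Thus $O$ is constant on each component of $\cJ$.

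For the object $j_O$, the map $\mu$ is the inclusion of $O$. Any morphism from $j_O$ to $((T,A),u)$ in $\cJ$ must therefore have underlying map $\mu\colon T\to O$. This map does define a morphism, because $A_t\to M_t$ is in $\cL$. We conclude that the components of $\cJ$ are indexed by the orbits $O$ of level at least $n$, and that $j_O$ is initial in its component. Hence $\lim_\cJ F\simeq\prod_OY_{j_O}(1)$. The factors of level greater than $n$ vanish, which completes the proof.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $\cR$ be a $G$-transfer system with left class $\cL$. Then
\[
  \Psi\colon\Sp^G_\cR\longrightarrow\Sp^G\langle\cL\rangle
\]
is an equivalence of symmetric monoidal $\infty$-categories. If $\cR\subseteq\cR'$ and $\cL'$ is the left class of $\cR'$, then extension $\Sp^G_\cR\to\Sp^G_{\cR'}$ corresponds to the forgetful functor $\Sp^G\langle\cL\rangle\to\Sp^G\langle\cL'\rangle$.
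\end{thm}

\begin{proof}
By Lemma~\ref{lem:layer} and Proposition~\ref{prop:layer}, the map
\[
  \map(U,X)\longrightarrow\map(\Psi U,\Psi X)
\]
is an equivalence when $U\in\cF_G$ and $X=E_n\otimes X'$. Every $X$ has a finite filtration with layers of this form, so the map is an equivalence for all $X$. Finite $G$-sets generate $\Sp^G_\cR$ and $\Psi$ preserves colimits. Hence $\Psi$ is fully faithful.

It remains to show that the right adjoint of $\Psi$ detects zero objects. Let $Y\in\Sp^G\langle\cL\rangle$ be nonzero. Then $Y_0$ is nonzero, so we may choose a subgroup $K$ of least order $n$ such that $Y_0^{\Phi K}\not\simeq0$. Take $U=G/K$, and filter $Y$ with layers $\Psi E_m\otimes Y$.

The layers with $m<n$ are zero, since all their geometric fixed points vanish. The $G$-set $U^\natural$ has no orbit of level greater than $n$. It has exactly one of level $n$, whose subquotient is $(G/K,K)$. Proposition~\ref{prop:layer} now gives
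\[
  \map(\Psi U,Y)\simeq\map(\Psi U,\Psi E_n\otimes Y)\simeq Y_0^{\Phi K}\not\simeq0.
\]
Thus $\Psi$ is an equivalence.

Finally, the formulas of Construction~\ref{const:Psi} for $\cR$ and $\cR'$ agree on $\Sq_{\cL'}\times\cA_\cR$. The last assertion follows from the universal property of $\Mack(\cA_\cR)$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:limit} makes the inverse of $\Psi$ explicit. It expresses the fixed points $X(G/H)$ of an incomplete spectrum as a limit of the spectra $(\Phi^NX^\gen)^{K/N}$, taken over the subquotients $K/N$ of $H$.
\end{rem}

\subsection{Connective, dualizable, and invertible objects}
Connective objects of $\Sp^G_\cR$ are the same as grouplike space-valued Mackey functors. By \cite{Marc}, these are the grouplike $N_\infty$ spaces of type $\cR$. The following is thus a recognition principle for such spaces, whether or not $\cR$ comes from a universe.

\begin{cor}
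The functor $\Psi$ identifies the connective objects of $\Sp^G_\cR$ with the connective genuine $G$-spectra with $\cL$-restrictions.
\end{cor}

\begin{proof}
Connective objects are generated under colimits by finite $G$-sets, so extension, restriction, and geometric fixed points preserve them. In particular, $X^\gen$ is connective if $X$ is. Conversely, if $X^\gen$ is connective, then each $(E_n\otimes X)(U)$ is connective by Lemma~\ref{lem:layer}. Hence so is $X(U)$.
\end{proof}

\begin{cor}\label{cor:dualizable}
An object $X\in\Sp^G_\cR$ is dualizable if and only if $X^\gen$ is dualizable and the restriction map $X^{\Phi B}\to X^{\Phi A}$ is an equivalence for every $A\to B$ in $\cL$. The same holds with ``invertible'' in place of ``dualizable''.
\end{cor}

\begin{proof}
The structure maps of sections form monoidal natural transformations between symmetric monoidal functors. Such transformations are invertible on dualizable objects, so the conditions are necessary.

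Conversely, consider the structure map of $\Psi X$ at $(f,C)\colon j\to(T',A)$. For $A_x\le K\le G_x$, it induces the restriction map $X^{\Phi(KC_x)}\to X^{\Phi K}$ on geometric $K/A_x$-fixed points. Since $K\to KC_x$ is in $\cL$, the hypothesis makes $\Psi X$ cocartesian at every morphism. Thus $\Psi X$ lies in the limit of the categories $\Sp(j)$, where dualizability and invertibility are detected pointwise \cite[Proposition 4.6.1.11]{HA}. Each $(\Psi X)_j$ is the image of $X^\gen$ under a symmetric monoidal functor, so the result follows.
\end{proof}

\begin{ex}
A representation sphere $S^V$ is invertible in $\Sp^G_\cR$ exactly when $V^A=V^B$ for all $A\to B$ in $\cL$. The orbit $G/H$ is dualizable exactly when $H\to G$ lies in $\cL^\boxslash=\cR$. For incomplete universes, the latter statement is due to L.~G.~Lewis \cite{Lewis}.
\end{ex}

\section{The dual operad}\label{sec:duality}

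From now on $G$ is Abelian, and we write $\Gamma=\widehat G$. We show that a system of $\cL$-restrictions is precisely an action of $\cO^\vee$.

\subsection{Reduction to quotient groups}
For a $\Gamma$-transfer system $\cT$, let $\cQ_\cT$ be the following category. Its objects are the subgroups of $\Gamma$. A morphism from $H$ to $H'$ is a subgroup $K\le H$ with $K\to H'$ in $\cT$, and composition is intersection. We call the morphism \emph{backward} if $K=H'$. We omit the subscript when $\cT$ is complete.

Consider the full subcategory of $\Sq_\cL$ on the subquotients $(G/G,A)$. Here a morphism from $B$ to $A$ is a subgroup $C\ge B$ with $A\to C$ in $\cL$, and composition is the product of subgroups. Passing to annihilators identifies this subcategory with $\cQ_{\phi(\cR)}$, and its geometric morphisms with the backward morphisms. The case of trivial $\cR$ gives a cocartesian fibration
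\[
  \cS\longrightarrow\cQ,\qquad\cS_{A^\perp}=\Sp^{G/A},
\]
in which the morphism $C^\perp$ from $B^\perp$ to $A^\perp$ acts by $\infl_{G/C}^{G/A}\circ\Phi^{C/B}$.

\begin{lemma}\label{lem:quotients}
Restriction identifies $\Sp^G\langle\cL\rangle$ with the $\infty$-category of sections of $\cS$ over $\cQ_{\phi(\cR)}$ that are cocartesian at the backward morphisms.
\end{lemma}

\begin{proof}
Since $G$ is Abelian, every $G$-map from a transitive $G$-set to $\sub(G)$ is constant. Each morphism $(G/G,B)\to(T,A)$ thus factors uniquely through the geometric morphism $\eta\colon(G/G,A)\to(T,A)$. It follows that a section over $\Sq_\cL$ is a relative left Kan extension from $\cQ_{\phi(\cR)}$ exactly when it is cocartesian at the morphisms $\eta$. Restriction identifies such sections with all sections over $\cQ_{\phi(\cR)}$ \cite[Proposition 4.3.2.15]{HTT}.

The composite of a geometric morphism $(T,B)\to(T',A)$ with $\eta\colon(G/G,B)\to(T,B)$ is also the composite of geometric morphisms $(G/G,B)\to(G/G,A)\to(T',A)$. By cancellation for cocartesian morphisms, the extended section is cocartesian at all geometric morphisms if and only if the original one is cocartesian at all backward morphisms.
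\end{proof}

\subsection{Inflations as norms}
Let $\cB_\cT$ be the $(2,1)$-category of finite $\Gamma$-sets and spans $T\leftarrow U\to T'$ with $\cT$-admissible \emph{right} leg. A span is \emph{backward} if its right leg is an isomorphism. We again omit the subscript when $\cT$ is complete. We use the following standard definitions; see \cite{NaSh} and \cite[\S9]{BaHo}.

\begin{defn}
A \emph{$\Gamma$-symmetric monoidal $\infty$-category} is a functor $\cC$ from $\cB$ to $\infty$-categories that preserves finite products. An \emph{algebra} in $\cC$ over a $\Gamma$-$N_\infty$ operad with transfer system $\cT$ is a section of $\cC$ over $\cB_\cT$ that is cocartesian at the backward spans.
\end{defn}

To pass from $\cQ$ to $\cB$, we adapt Lurie's construction of cocartesian monoidal structures \cite[\S2.4.3]{HA}. Let $\cB^*_\cT$ be the $(2,1)$-category of pairs $(T,t)$, where $T$ is a finite $\Gamma$-set and $t\in T$ is a point, not necessarily fixed. A morphism $(T,t)\to(T',t')$ is a span $T\leftarrow U\to T'$ in $\cB_\cT$ together with a point $x\in U$ over $t$ and $t'$. There are functors
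\[
  \cB_\cT\xleftarrow{\ p\ }\cB^*_\cT\xrightarrow{\ q\ }\cQ_\cT.
\]
The functor $p$ forgets the points. The functor $q$ sends $(T,t)$ to $\Gamma_t$ and $(U,x)$ to $\Gamma_x$. It preserves composition because stabilizers in a pullback are intersections.

\begin{const}\label{const:hat}
A point in the apex of a composite span is a pair of matching points. Hence a lift along $p$ of a composite has a contractible category of factorizations over the given one. This is the criterion for $p$ to be exponentiable \cite{AF}. We may therefore define $\hSp\to\cB$ by
\[
  \Fun_{/\cB}(I,\hSp)\simeq\Fun_{/\cQ}(I\times_\cB\cB^*,\cS)
\]
for all $\infty$-categories $I$ over $\cB$.
\end{const}

\begin{lemma}\label{lem:hat}
The functor $\hSp\to\cB$ is the cocartesian fibration of a $\Gamma$-symmetric monoidal $\infty$-category. Its value at $T$ is
\[
  \hSp(T)=\prod_{t\in T}\Sp^{G/\Gamma_t^\perp},
\]
and a span $T\xleftarrow{a}U\xrightarrow{b}T'$ acts by
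\[
  (X_t)_{t\in T}\longmapsto\Bigl(\bigoplus_{b(x)=t'}q(U,x)_!\,X_{a(x)}\Bigr)_{t'\in T'}.
\]
\end{lemma}

\begin{proof}
The fiber of $p$ over $T$ is the set $T$, which gives the first formula. The pullback of $p$ along the span is the category with objects $T\sqcup T'$ and one nonidentity arrow $a(x)\to b(x)$ for each $x\in U$. The space of morphisms from $(X_t)$ to $(X'_{t'})$ over the span is therefore
\[
  \prod_{x\in U}\Map\bigl(q(U,x)_!X_{a(x)},\,X'_{b(x)}\bigr).
\]
This is corepresented by the object in the second formula, so $\hSp\to\cB$ is locally cocartesian. Locally cocartesian morphisms compose because the functors $q(U,x)_!$ preserve finite coproducts. The first formula shows that disjoint unions go to products.
\end{proof}

Thus $\hSp(\Gamma/\Gamma)=\Sp^G$, with direct sum as its monoidal structure. Backward spans act by geometric fixed points, and forward spans act by sums of inflations. The proof uses only that the fibers of $\cS$ have finite coproducts and that the transition functors preserve them. Replacing $\Sp^{G/A}$ by its category $\CAlg(\Sp^{G/A})$ of $E_\infty$ rings therefore gives a second $\Gamma$-symmetric monoidal $\infty$-category $\widehat{\CAlg}$. Its norms are smash products of inflations.

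To identify algebras in these categories, we use a calculus of fractions in the style of \cite[\S7.2]{Cisinski}. Let $\cW$ be the class of backward morphisms $(T,t)\to(T',t')$ in $\cB^*_\cT$ with $\Gamma_t=\Gamma_{t'}$.

\begin{lemma}\label{lem:localization}
The functor $q$ induces an equivalence of $\infty$-categories $\cB^*_\cT[\cW^{-1}]\simeq\cQ_\cT$.
\end{lemma}

\begin{proof}
The functor $q$ inverts $\cW$ and is surjective on objects, so it suffices to compute mapping spaces. Fix $P=(T,t)$. For $P'=(T',t')$, let $\Inj(P,P')$ be the category whose objects are the morphisms $P\to P'$, and whose morphisms are the injections of spans that preserve the chosen points. It is functorial in $P'$. Let $F_k(P')$ be the groupoid of chains $U_0\hookrightarrow\cdots\hookrightarrow U_k$ in this category. Then $F_\bullet$ is a simplicial object in space-valued functors on $\cB^*_\cT$.

The realization $|F_\bullet|(P')$ is the classifying space of $\Inj(P,P')$. Each component of that category has an initial object, namely the orbit of the chosen point $x$. These transitive pointed spans are classified by the subgroup $\Gamma_x$. Hence
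\[
  |F_\bullet|\simeq\cQ_\cT(qP,q(-)),
\]
and the map $F_0\to|F_\bullet|$ is induced by $q$. In particular, $|F_\bullet|$ inverts $\cW$.

Recording $U_0$ and the successive complements shows that $F_k$ is corepresented by $P_k=(T\times\{0,\dots,k\},(t,0))$. The degeneracy $F_0\to F_k$ is induced by the backward morphism $P_k\to P$ given by the inclusion of $T\times\{0\}$. This morphism lies in $\cW$.

Let $\gamma$ be the localization functor and $\gamma_!$ left Kan extension along it. Since $\gamma_!F_k$ is corepresented by $\gamma P_k$, the simplicial object $\gamma_!F_\bullet$ is essentially constant. Thus $\gamma_!|F_\bullet|\simeq\Map(\gamma P,-)$. Since $|F_\bullet|$ inverts $\cW$, the unit $|F_\bullet|\to\gamma^*\gamma_!|F_\bullet|$ is an equivalence. It follows that $q$ induces an equivalence $\Map(\gamma P,\gamma P')\simeq\cQ_\cT(qP,qP')$.
\end{proof}

\subsection{Duality}

\begin{thm}\label{thm:duality}
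Let $G$ be a finite Abelian group, let $\cO$ be a $G$-$N_\infty$ operad with transfer system $\cR$, and let $\cO^\vee$ be the dual $\widehat G$-$N_\infty$ operad. There are equivalences
\[
  \Sp^G_\cR\simeq\Alg_{\cO^\vee}(\hSp)
  \qquad\text{and}\qquad
  \CAlg(\Sp^G_\cR)\simeq\Alg_{\cO^\vee}(\widehat{\CAlg}),
\]
under which the algebra corresponding to $X$ has underlying object $X^\gen$. Extension along a map $\cO_1\to\cO_2$ corresponds to restriction of algebras along $\cO_2^\vee\to\cO_1^\vee$.
\end{thm}

\begin{proof}
Put $\cT=\phi(\cR)$. By Construction~\ref{const:hat}, a section of $\hSp$ over $\cB_\cT$ is a functor $\cB^*_\cT\to\cS$ over $\cQ$. By Lemma~\ref{lem:hat}, it is an algebra exactly when this functor takes backward morphisms to cocartesian ones. Such a functor inverts $\cW$, since a cocartesian morphism over an identity is an equivalence.

The images under $q$ of backward morphisms are precisely the backward morphisms of $\cQ_\cT$, as the projections $\Gamma/K\to\Gamma/H$ show. Lemma~\ref{lem:localization} therefore identifies $\Alg_{\cO^\vee}(\hSp)$ with the sections of $\cS$ over $\cQ_\cT$ that are cocartesian at the backward morphisms. By Lemma~\ref{lem:quotients} and Theorem~\ref{thm:main}, this category is $\Sp^G_\cR$.

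The equivalences of Lemma~\ref{lem:quotients} and Theorem~\ref{thm:main} are symmetric monoidal. Moreover, $E_\infty$ algebras in sections are the same as sections of the diagram of $E_\infty$ algebras. The same argument thus proves the second equivalence. Our identifications of categories of sections commute with shrinking $\cT$, so the final assertion follows from that of Theorem~\ref{thm:main}.
\end{proof}

By Theorem~\ref{thm:phi}, every $\Gamma$-$N_\infty$ operad is a dual. Its algebras in $\hSp$ thus form a category $\Sp^G\langle\cL'\rangle$, which is symmetric monoidal under the pointwise smash product. We can now characterize $\cO^\vee$ without reference to lifting properties.

\begin{prop}\label{prop:largest}
Let $\mathscr P$ be a $\Gamma$-$N_\infty$ operad. The extension functor $\Sp^G_\cR\to\Sp^G$ lifts to a symmetric monoidal functor $\Sp^G_\cR\to\Alg_{\mathscr P}(\hSp)$ if and only if there is a map $\mathscr P\to\cO^\vee$ in the homotopy category of $\Gamma$-$N_\infty$ operads.
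\end{prop}

\begin{proof}
Write $\Alg_{\mathscr P}(\hSp)\simeq\Sp^G\langle\cL'\rangle$. A map $\mathscr P\to\cO^\vee$ exists exactly when $\cL'\subseteq\cL$. In that case, $\Psi$ followed by the forgetful functor is a lift.

Conversely, suppose a lift exists, and let $A\to B$ be in $\cL'$. We obtain a natural map $X^{\Phi B}\to X^{\Phi A}$ on $\Sp^G_\cR$ that is an equivalence on the unit. Applying $\pi_0$ gives homomorphisms
\[
  \theta_U\colon\mathbb Z[U^B]\longrightarrow\mathbb Z[U^A],
\]
natural in $U\in\cA_\cR$, with $\theta_{G/G}$ invertible.

Suppose $A\to B$ is not in $\cL$. Factoring it gives $A\le K<B$ with $K\to B$ in $\cR$. The span $G/B\leftarrow G/K=G/K$ is then a morphism of $\cA_\cR$. On $A$-fixed points, it induces the injection $\mathbb Z[G/B]\to\mathbb Z[G/K]$ that sends a point to the sum of its preimages. Since $(G/K)^B$ is empty, naturality forces $\theta_{G/B}=0$. Naturality for $G/B\to G/G$ now gives $\theta_{G/G}=0$, a contradiction.
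\end{proof}

\section{Cyclic groups of prime power order}\label{sec:cyclic}

We close by making the coherence data explicit for $G=C_{p^n}$. Identify $\sub(G)$ with $\{0<1<\dots<n\}$. For a genuine $G$-spectrum $X$, write $X_i=\Phi^{C_{p^i}}X$. If $i\to n$ is not in $\cR$, let $s(i)$ be the least $k>i$ such that $i\to k$ is not in $\cR$. Thus $i\to s(i)$ is the first missing transfer out of $i$.

\begin{lemma}\label{lem:chain}
If $i\to n$ is in $\cR$, then $\cL$ contains no nonidentity morphism out of $i$. Otherwise, $i\to s(i)$ is in $\cL$, and every nonidentity morphism of $\cL$ out of $i$ factors through it in $\cL$.
\end{lemma}

\begin{proof}
Only identities lie in both $\cL$ and $\cR$, so the first claim follows from closure of $\cR$ under restriction. For the second, factor $i\to s(i)$ as $i\to m\to s(i)$. Then $m>i$ and $i\to m$ is not in $\cR$, so $m=s(i)$. If $i\to k$ is a nonidentity morphism of $\cL$, then $k\ge s(i)$, and $s(i)\to k$ is in $\cL$ by Proposition~\ref{prop:wfs}(1).
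\end{proof}

In particular, since $i+1\to s(i)$ is in $\cL$, iterating $s$ leads from $i+1$ to $s(i)$.

\begin{prop}
To give an object of $\Sp^{C_{p^n}}_\cR$ is to give a genuine $C_{p^n}$-spectrum $X$ and, for each $i$ such that $i\to n$ is not in $\cR$,
\begin{enumerate}
\item a map $\theta_i\colon\infl X_{s(i)}\to X_i$ of genuine $C_{p^n}/C_{p^i}$-spectra, and
\item a homotopy from $\Phi^{C_p}\theta_i\colon\infl X_{s(i)}\to X_{i+1}$ to the composite of the inflated maps $\theta_k$ along the path from $i+1$ to $s(i)$. This composite is the identity if $s(i)=i+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:quotients}, we must describe sections over $\cQ_{\phi(\cR)}$. We label its objects by the corresponding subgroups $i$ of $G$. Every morphism factors uniquely as a geometric morphism followed by an inflation. This makes $\cQ_{\phi(\cR)}$ a Reedy category in which $i$ has degree $n-i$.

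We build a section by descending induction on $i$. By \cite[Proposition A.2.9.14]{HTT}, extending it to $i$ amounts to factoring the canonical map from the latching object to the matching object through an object $X_i$. The matching category has initial object $i+1$. By Lemma~\ref{lem:chain}, the latching category is empty if $i\to n$ is in $\cR$, and has terminal object $s(i)$ otherwise.

In the first case, an extension is an object $X_i$ with a map $\Phi^{C_p}X_i\to X_{i+1}$. In the second case, it also includes a map $\theta_i$ and a homotopy as in the statement. The section is cocartesian at the geometric morphisms exactly when the maps $\Phi^{C_p}X_i\to X_{i+1}$ are equivalences. A sequence of objects $X_i$ with such equivalences is the same as the genuine spectrum $X=X_0$.
\end{proof}

\begin{ex}
Let $G=C_{p^2}$, and let $0\to1$ be the only nonidentity morphism of $\cR$. This transfer system does not come from a little disks operad. Here $s(0)=s(1)=2$, so $\theta_1$ is determined by $\theta_0$. An object of $\Sp^G_\cR$ is thus a genuine $G$-spectrum $X$ together with a section of the canonical map $X^G\to X^{\Phi G}$.
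\end{ex}

\begin{thebibliography}{BHOOR24}

\bibitem[AF20]{AF}
D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, High. Struct. \textbf{4} (2020), 168--265.

\bibitem[AMGR]{AMGR}
D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{A naive approach to genuine $G$-spectra and cyclotomic spectra}, arXiv:1710.06416.

\bibitem[BaH21]{BaHo}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[Bar17]{Barwick}
C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem[BBHK]{BBHK}
D.~Barnes, A.~M.~Bohmann, M.~A.~Hill, and M.~K\k{e}dziorek, \emph{Global dimension of the category of rational incomplete Mackey functors for a finite abelian group $G$}, arXiv:2605.03068.

\bibitem[BBR21]{BBR}
S.~Balchin, D.~Barnes, and C.~Roitzheim, \emph{$N_\infty$-operads and associahedra}, Pacific J. Math. \textbf{315} (2021), 285--304.

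\bibitem[BH15]{BH15}
A.~J.~Blumberg and M.~A.~Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[BH19]{BH19}
A.~J.~Blumberg and M.~A.~Hill, \emph{Equivariant stable categories for incomplete systems of transfers}, arXiv:1909.04732.

\bibitem[BHK]{BHK}
D.~Barnes, M.~A.~Hill, and M.~K\k{e}dziorek, \emph{Splitting rational incomplete Mackey functors}, arXiv:2410.10962.

\bibitem[BHOOR24]{BHOOR}
A.~J.~Blumberg, M.~A.~Hill, K.~Ormsby, A.~M.~Osorno, and C.~Roitzheim, \emph{Homotopical combinatorics}, Notices Amer. Math. Soc. \textbf{71} (2024), no.~2.

\bibitem[BP21]{BP}
P.~Bonventre and L.~A.~Pereira, \emph{Genuine equivariant operads}, Adv. Math. \textbf{381} (2021), 107502.

\bibitem[Cis19]{Cisinski}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CMNN24]{CMNN}
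D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[FOOQW22]{FOOQW}
E.~E.~Franchere, K.~Ormsby, A.~M.~Osorno, W.~Qin, and R.~Waugh, \emph{Self-duality of the lattice of transfer systems via weak factorization systems}, Homology Homotopy Appl. \textbf{24} (2022), no.~2, 115--134.

\bibitem[GHN17]{GHN}
D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem[Gla]{Glasman}
S.~Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem[GM24]{GM}
B.~J.~Guillou and J.~P.~May, \emph{Models of $G$-spectra as presheaves of spectra}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[GW18]{GW}
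J.~J.~Guti\'errez and D.~White, \emph{Encoding equivariant commutativity via operads}, Algebr. Geom. Topol. \textbf{18} (2018), 2919--2962.

\bibitem[Lew00]{Lewis}
L.~G.~Lewis, Jr., \emph{Splitting theorems for certain equivariant spectra}, Mem. Amer. Math. Soc. \textbf{144} (2000), no.~686.

\bibitem[LNP25]{LNP}
S.~Linskens, D.~Nardin, and L.~Pol, \emph{Global homotopy theory via partially lax limits}, Geom. Topol. \textbf{29} (2025).

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mar]{Marc}
G.~Marc, \emph{A higher Mackey functor description of algebras over an $N_\infty$-operad}, arXiv:2402.12447.

\bibitem[NaS]{NaSh}
D.~Nardin and J.~Shah, \emph{Parametrized and equivariant higher algebra}, arXiv:2203.00072.

\bibitem[NS18]{NS18}
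T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Rub21a]{Rub1}
J.~Rubin, \emph{Combinatorial $N_\infty$ operads}, Algebr. Geom. Topol. \textbf{21} (2021), 3513--3568.

\bibitem[Rub21b]{Rub2}
J.~Rubin, \emph{Detecting Steiner and linear isometries operads}, Glasg. Math. J. \textbf{63} (2021), 307--342.

\bibitem[Yua23]{Yuan}
A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

\end{thebibliography}

\end{document}
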